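# A direct proof that stretches of hyperbolic rational maps converge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo showed that the quasiconformal stretch of a hyperbolic rational map with finitely connected Fatou set converges to an irreducible post-critically finite hyperbolic tree mapping scheme. We give a simpler proof. One distortion estimate for circle maps shows that the stretching conjugacies form a Cauchy sequence on each relevant Julia component, and the rescaling limits are read off from this. No post-critically finite model is needed in advance, and no surgery is performed beyond the stretch itself.

## 1. Introduction

Let $f$ be a hyperbolic rational map of degree $d\ge2$ whose Fatou components are all finitely connected. Pushing the post-critical set ever deeper into the Fatou set produces a sequence of rational maps $f_n$, the *stretch* of $f$. If the Julia set is connected, the sequence tends to the center of the hyperbolic component. Otherwise it degenerates, and Luo identified its limit.

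**Theorem 1.1** ([L, Theorem 1.1]). *The stretch $f_n$ converges to an irreducible post-critically finite hyperbolic tree mapping scheme $(F,R)$.*

The definitions are recalled in §2, where we also make explicit one convention on irreducibility that is used in Luo's proof. We do not treat the converse realization theorem of [L] or its application.

### The Cauchy property

The stretch comes with quasiconformal maps $h_n$ that conjugate $f$ to $f_n$ near the Julia set. Their dilatations are unbounded, so the main difficulty is to rule out pinching of the Julia components.

Let $K$ be a Julia component that gives a vertex of the tree. We show that $h_m\circ h_n^{-1}$, restricted to $h_n(K)$, has another extension to the sphere whose dilatation tends to $1$ as $n,m\to\infty$ (Proposition 5.1). The reason is that $f_n$ acts on the prime ends of each complementary disk by a circle map whose lift is univalent on a very wide strip. By Koebe's theorem the lift is almost linear.

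### Discussion on related work

The proof in [L] rests on four ingredients:

- Shishikura's theory of the quotient tree and its induced map [S];
- McMullen's theorem that a periodic Julia component is modeled on a rational map [McM];
- convergence to the center in a hyperbolic component with connected Julia set;
- two quasiregular surgeries, for periodic and for strictly preperiodic components.

We use none of these results. Proposition 5.1 replaces the last three, and the tree is obtained as the dual graph of finitely many continua.

Several ideas are borrowed. The tree and the cores are Luo's, and measuring length by moduli of annuli is due to Shishikura. Circle maps on ideal boundaries come from Douady–Hubbard [DH] and McMullen [McM], and the distortion argument is the usual one for expanding maps. Pulling back disks and annuli that avoid the post-critical set is as in Pilgrim–Tan [PT] and Cui–Peng [CP]. Limits with holes are treated as in DeMarco [DeM]. The compactness theories of Arfeux [A] and Favre–Gong [FG] give limits along subsequences or ultrafilters, whereas Theorem 1.1 concerns the whole sequence.

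### Structure of the paper

After the definitions in §2, we describe the stretch in §3. The tree map is built in §4 and the rescaling limits in §5. The proof is completed in §6.

## 2. Tree mapping schemes

The definitions in this section are from [L, §2].

Let $\mathcal T_1$ be a finite metric tree with vertex set $\mathcal V_1$. Each vertex $a$ carries a Riemann sphere $\hat{\mathbb C}_a$, on which the edges at $a$ are represented by distinct *marked* points. These form a set $\Xi_a$, and all other points are *exposed*. For $b\ne a$, we write $\xi_a(b)$ for the marked point of the edge leading toward $b$.

A *tree mapping scheme* consists of a subforest $\mathcal T_0$ with vertex set $\mathcal V_0$, a map $F:(\mathcal T_0,\mathcal V_0)\to(\mathcal T_1,\mathcal V_1)$ injective on edges, and non-constant rational maps $R_a:\hat{\mathbb C}_a\to\hat{\mathbb C}_{F(a)}$ for $a\in\mathcal V_0$. One requires $R_a(\xi_a(b))=\xi_{F(a)}(F(b))$ for every edge $[a,b]$ of $\mathcal T_0$. The components of $\Omega=\mathcal T_1\setminus\mathcal T_0$ are called *gaps*.

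**Definition 2.1.** The scheme is *post-critically finite hyperbolic* if the following hold.

(i) For each edge $e$ of $\mathcal T_0$, the local degrees of $R$ at the two marked points of $e$ have a common value $\deg e$.

(ii) $F$ is linear on $e$ with slope $\deg e$.

(iii) Each gap $\mathcal U$ is an open star, with a *center* $p$ and at least two *legs*, and is of one of two kinds.

- (a) It is *escaping*: $R$ sends the marked points at the outer ends of its legs to a single exposed point $z_{\mathcal U}$ over $\mathcal V_0$.
- (b) $F$ extends to a map from $\mathcal U$ onto a gap $\mathcal U'$ with center $p'$, with $F(\partial\mathcal U)=\partial\mathcal U'$. There is a rational map $R_p$ with $R_p^{-1}(\Xi_{p'})=\Xi_p$, such that the marking condition, (i) and (ii) hold on the legs.

Every gap is eventually mapped to an escaping one.

(iv) The orbit of each exposed critical point consists of exposed points and lands on a cycle containing a critical point.

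(v) The same is true of each point $z_{\mathcal U}$.

(vi) The set $\mathcal J=\bigcap_{k\ge0}F^{-k}(\mathcal T_0)$ is totally disconnected.

A gap is *critical* if it is escaping or $R_p$ has an exposed critical point. It is *primitive* if it is not the image of a gap. Let $\mathcal Q$ be the forward orbit of the set of vertices in $\mathcal V_0$ that carry an exposed critical point or bound a critical gap. Let $\mathcal P$ be the forward orbit of $\mathcal Q\cup\partial\Omega$.

**Definition 2.2.** The scheme is *irreducible* if:

1. $\mathcal T_1$ is the convex hull of $\mathcal Q$, completed by the legs of the gaps centered in that hull;
2. $\mathcal V_0$ consists of $\mathcal P$ and the branch points lying in $\mathcal J$;
3. each primitive gap is critical or contains a branch point.

**Remark.** In [L], condition (1) is printed without the completion. However, (iii)(b) requires a gap to have all of its legs, and Luo's proof adds the missing ones for this reason (see the remark after the construction of $\mathcal T_0$ in [L, §4.2]). We have written that convention into (1). It matters only at branch points of the hull that come from Fatou components which are neither critical nor post-critical. When there are none, our $\mathcal T_1$ is exactly the hull.

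**Definition 2.3.** A sequence $f_n$ *converges* to $(F,R)$ if there are Möbius maps $M_{a,n}$, for $a\in\mathcal V_1$, such that:

- $M_{a,n}^{-1}\circ M_{b,n}\to\xi_a(b)$ compactly away from one point, whenever $a\ne b$;
- $M_{F(a),n}^{-1}\circ f_n\circ M_{a,n}\to R_a$ compactly on $\hat{\mathbb C}_a\setminus\Xi_a$, for $a\in\mathcal V_0$.

## 3. Quasiconformal stretch

We use some textbook facts (see [Mi]). The Julia set $J$ has zero area and no isolated points. Every Fatou component eventually reaches an attracting cycle of components, and each such cycle contains a critical point. Periodic components are simply or infinitely connected, so here they are disks. The image of a disk component is a disk. The preimage of a Julia component $K$ is a finite union of Julia components, each mapped onto $K$.

Let $Z$ be the closure of the set of critical points and their forward images. Let $\mathscr F$ be the finite set of Fatou components meeting $Z$, and let $\mathscr D\subset\mathscr F$ consist of the post-critical disks. Write $\Delta_\rho=\{|w|<\rho\}$ and $\Delta=\Delta_1$.

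For $D\in\mathscr D$, fix a Riemann map $\phi_D:\Delta\to D$, centered at the periodic point if $D$ is periodic. Fix $s<r<1$, with $s$ so close to $1$ that $\phi_D(\overline\Delta_s)$ contains the post-critical points in $D$, and $f(\phi_D(0))\in\phi_{f(D)}(\Delta_s)$.

Let $\psi_n$ be the radial homeomorphism of $\Delta$ that equals $e^{-n}w/s$ for $|w|\le s$, is the identity for $|w|\ge r$, and is affine in the radius in between. Put $\Psi_n=\phi_D\circ\psi_n\circ\phi_D^{-1}$ on each $D\in\mathscr D$, and $\Psi_n=\mathrm{id}$ elsewhere. Define
$$\tilde f_n=\Psi_n\circ f.$$

Choose $s_0\le s$ with $f(\phi_D(\Delta_{s_0}))\subset\phi_{f(D)}(\Delta_s)$ for all $D\in\mathscr D$, and take $n$ with $e^{-n}<s_0$. Set
$$O=\bigcup_{D\in\mathscr D}\phi_D(\Delta_{s_0}),\qquad B_n=\bigcup_{D\in\mathscr D}\phi_D(\overline\Delta_{e^{-n}}).$$
Then $\tilde f_n$ is holomorphic on $O$ and maps it into $B_n\subset O$. Every post-critical point of $\tilde f_n$ in a member of $\mathscr D$ lies in $B_n$.

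Each compact subset of the Fatou set is mapped into $B_n$ by an iterate $\tilde f_n^k$ with $k$ *independent of $n$*. Indeed, $\Psi_n$ never increases the radius $|\phi_D^{-1}|$, so a fixed number of steps leads into a fixed compact subset of the periodic components. There the Schwarz lemma reduces the radius by a definite factor in each period.

Pull back the standard conformal structure from $O$ by the iterates of $\tilde f_n$, and keep the standard structure on $J$. This gives an invariant structure $\mu_n$. Its dilatation is bounded, because $\tilde f_n$ is holomorphic outside a compact subset of the Fatou set. Let $h_n$ straighten $\mu_n$. The *stretch* is
$$f_n=h_n\circ\tilde f_n\circ h_n^{-1}.$$

**Lemma 3.1.** *Let $K$ be a Julia component and $C$ a continuum disjoint from $K$. Then a Jordan curve in the Fatou set separates $K$ from $C$. Moreover, $h_n(K)$ and $h_n(C)$ are separated by annuli whose moduli tend to infinity.*

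*Proof.* Since $K$ has arbitrarily small neighborhoods that are open and closed in $J$, it is a component of the compact set $J\cup C$. Hence a Jordan curve $\gamma$ avoiding $J\cup C$ separates $K$ from $C$.

Let $U$ be the Fatou component containing $\gamma$. Choose $k$ with $\tilde f_n^k(\gamma)\subset B_n$ for all $n$, and put $D=f^k(U)$. The annulus $D\setminus B_n$ contains no critical value of $\tilde f_n^k$, and its $\mu_n$-modulus is at least $(n+\log s_0)/2\pi$. Its preimage in $U$ avoids $\gamma$ and consists of one annulus around each component of $\hat{\mathbb C}\setminus U$. The annulus around the component containing $K$ separates $K$ from $C$. Its $\mu_n$-modulus is at least $(n+\log s_0)/(2\pi d^k)$. ∎

## 4. The tree map

This section is independent of $n$.

### Pieces and directions

Let $U$ be a multiply connected Fatou component, and let $k\ge1$ be least such that $D=f^k(U)$ is a disk. Then $D\in\mathscr D$, and the critical values of $G_U=\phi_D^{-1}\circ f^k:U\to\Delta$ lie in $\overline\Delta_s$.

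The *core* $C_U=\{|G_U|\le s\}$ is a continuum containing $Z\cap U$. The rest of $U$ consists of annuli, the *collars*, one around each component of $\hat{\mathbb C}\setminus U$. Components of preimages of collars are collars. If $f(U)$ is multiply connected, then $f$ maps the core and collars of $U$ onto those of $f(U)$.

A *piece* is a Julia component or a core. Thus pieces, collars and Fatou disks partition the sphere. A *direction* at a piece is a component of its complement, and it is *essential* if it meets $Z$. A piece with at least three essential directions is *branching*.

**Lemma 4.1.**

(a) *Finitely many pieces in one direction at a piece $x$ are separated from $x$ by a single collar.*

(b) *If none of three distinct pieces separates the other two, then a fourth piece has them in three different directions.*

*Proof.* (a) This is clear if $x$ is a core. Otherwise, join the given pieces by arcs to form a continuum $C$ disjoint from $x$. Lemma 3.1 gives a separating curve in a Fatou component $U$. The component of $\hat{\mathbb C}\setminus U$ containing $x$ misses $C$. So $U$ is multiply connected, and the collar around that component works.

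(b) For each collar $A$, let $E_A$ be the component of $\hat{\mathbb C}\setminus A$ containing at least two of the three pieces. Finitely many collars cut the sphere in the pattern of a tree, and a median in that tree shows that the corresponding $E_A$ intersect. By compactness, $\bigcap E_A\ne\emptyset$. This closed set is a union of pieces and Fatou disks, so it contains a piece $m$. By (a), no direction at $m$ contains two of the three pieces. ∎

Let $D$ be a direction at a Julia component $K$ that is not a point. A *rim* of $D$ is the complement in $D$ of a closed Jordan disk. Thin rims avoid $f^{-1}(f(K))$, so they map into a single direction $f_*D$ at $f(K)$. Every thin rim of $f_*D$ is covered by a rim of $D$, with a degree that we denote by $\delta(D)$.

**Lemma 4.2.** *If $D$ contains no critical point, or $f_*D$ contains no critical value, then $f:D\to f_*D$ is conformal.*

*Proof.* The component of $f^{-1}(f_*D)$ containing a rim of $D$ is an unbranched cover of a disk. It is therefore simply connected, and so equals $D$. ∎

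### Vertices and edges

Let $\mathscr U$ be the set of multiply connected Fatou components that belong to $\mathscr F$ or have a branching core. Let $\mathcal V_0$ be the set of Julia components that are branching or meet the boundary of a member of $\mathscr F\cup\mathscr U$. The *vertices* are the members of
$$\mathcal V_1=\mathcal V_0\cup\{C_U:U\in\mathscr U\}.$$
None of them is a point. They are finite in number: essential directions are detected by choosing one point of $Z$ in each member of $\mathscr F$, and at most one piece has three given points in different directions.

**Lemma 4.3.** *We have $f(\mathcal V_0)\subset\mathcal V_0$. If $U\in\mathscr U$, then $f(U)$ lies in $\mathscr U$ or is a disk in $\mathscr F$.*

*Proof.* Since $\mathscr F$ is forward invariant, it suffices to consider a branching piece $x$ disjoint from $Z$. Its image is a piece, and we claim that $f(x)$ meets $Z$ or is branching.

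If not, $f(x)$ lies in a disk or annulus disjoint from $Z$. The component of its preimage containing $x$ is again a disk or annulus disjoint from $Z$. Then $x$ has at most two essential directions, a contradiction. ∎

We record one consequence of the definitions.

> $(*)$ If a piece is not the core of a member of $\mathscr U$, then each of its directions that contains a vertex is essential.

Indeed, such a direction contains a member of $\mathscr F$ or a branching piece. In the second case it contains two essential directions of that piece.

No component $W$ of the complement of the vertices touches three vertices. Otherwise Lemma 4.1(b) gives a piece $m$ separating the three, and $m$ is a vertex by $(*)$. This is impossible, since $W$ connects them while avoiding $m$.

The components touching two vertices are annuli. Taking them as edges gives a tree $\mathcal T_1$. The edges at a vertex correspond to the directions containing another vertex. The edges at $C_U$ are exactly the collars of $U$, so they form an open star. These stars are the gaps, and $\mathcal T_0$ is their complement. By $(*)$ and the definition of $\mathcal V_1$:

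> $(**)$ The essential directions at $a\in\mathcal V_0$ are those given by edges at $a$, together with the disks in $\mathscr F$ whose boundary lies in $a$.

Give each edge the length $\sum\operatorname{mod}A$, summed over the collars separating its ends. This is positive by Lemma 4.1(a) and finite by Grötzsch's inequality. Listing these collars in order assigns to each an open subinterval $I_A$ of length $\operatorname{mod}A$. These intervals are disjoint and have full measure in $\mathcal T_1$.

### Dynamics on the edges

**Lemma 4.4.** *Let $W$ be the annulus of an edge $[a,b]$ of $\mathcal T_0$. Then $f(a)\ne f(b)$, and $f$ is a covering from $W$ onto the annulus between $f(a)$ and $f(b)$.*

*Proof.* Every critical point lies in a core that is a vertex, or in a disk of $\mathscr F$. So $W$ contains none.

Take thin rims at the two ends of $W$ which cover rims at $f(a)$ and $f(b)$, bounded by disjoint smooth curves $\gamma_a$ and $\gamma_b$. Removing the two rims from $W$ leaves a closed annulus $X$. The curves $f^{-1}(\gamma_a\cup\gamma_b)$ cut $X$ into unbranched covers of the three components of $\hat{\mathbb C}\setminus(\gamma_a\cup\gamma_b)$. These covers are disks and annuli.

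Since $\chi(X)=0$, no disk occurs. A cutting curve interior to $X$ would have a disk on one side, so there is no such curve. Hence $X$ covers the annulus between $\gamma_a$ and $\gamma_b$, and the two rims map into the two complementary disks. The lemma follows. ∎

Put $F(a)=f(a)$ for $a\in\mathcal V_0$. Let $\delta$ be the degree of the covering in Lemma 4.4. A collar separating $a$ from $b$ belongs to a non-critical Fatou component, so its image is a collar. The covering therefore matches these collars, in order, with those separating $f(a)$ from $f(b)$, and it multiplies their moduli by $\delta$.

Thus $F$ extends linearly from $[a,b]$ onto $[F(a),F(b)]$ with slope $\delta$, and $F(I_A)=I_{f(A)}$. Every multiply connected component eventually maps to a member of $\mathscr U$, so every $I_A$ eventually becomes a leg. Hence
$$\mathcal J\text{ has measure zero.}\tag{4.1}$$

Let $\mathscr E$ be the finite set of essential directions at members of $\mathcal V_0$.

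**Lemma 4.5.** *The set $\mathscr E$ is invariant under $f_*$. Every other direction at a member of $\mathcal V_0$ is mapped conformally onto a member of $\mathscr E$ by an iterate of $f$. Each cycle of $f_*$ in $\mathscr E$ contains a direction with $\delta\ge2$.*

*Proof.* The first two statements follow from Lemma 4.2, since $f(Z)\subset Z$ and every direction contains a Fatou component, which eventually enters $\mathscr F$.

For the third, use $(**)$. A cycle of Fatou disks contains a critical point. The direction of a leg eventually maps to a Fatou disk, so it is not periodic. If a cycle of edge directions of $\mathcal T_0$ had all degrees $1$, an iterate of $F$ would fix a short interval pointwise, contrary to (4.1). ∎

## 5. Rational mapping scheme from rescaling limits

We use two classical facts about quasiconformal maps.

**Extension** [BA]. Let $\sigma$ be an increasing homeomorphism of $\mathbb R$ with $|\sigma(I)|\le\rho|\sigma(I')|$ for all adjacent intervals $I,I'$ of equal length. Then $\sigma$ has a $\rho^2$-quasiconformal extension to the upper half-plane. The extension is given by an averaging formula, which commutes with $z\mapsto z+1$ if $\sigma$ does.

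**Gluing.** Let $K$ be a continuum with more than one point. Suppose a quasiconformal self-map of $\hat{\mathbb C}\setminus K$ preserves each component and fixes its prime ends. Then its extension by the identity on $K$ is quasiconformal. Indeed, the map moves points a bounded hyperbolic distance, so the extension is a homeomorphism, and the Bers–Rickman lemma applies [DH, Chapter I, Lemma 2].

### The Cauchy property

For each vertex $a$, choose three points of $a$. Choose $M_{a,n}$ so that $h_{a,n}=M_{a,n}^{-1}\circ h_n$ sends them to $0,1,\infty$. Choose also a point $x_D\in D$ for each $D\in\mathscr E$. For $a\in\mathcal V_0$, let $a^+$ be the union of $a$ and the points $x_D$ of its essential directions.

**Proposition 5.1.** *For $a\in\mathcal V_0$, the restriction of $h_m\circ h_n^{-1}$ to $h_n(a^+)$ extends to a $(1+o(1))$-quasiconformal homeomorphism of the sphere, as $n,m\to\infty$.*

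*Proof.* For $D\in\mathscr E$, the map $f$ induces a covering of degree $\delta(D)$ from the circle of prime ends of $D$ to that of $f_*D$. By Lemma 4.5, the return map of each cycle has degree at least two, and hence has a fixed point. So we can choose prime ends $\zeta_D$ with $f(\zeta_D)=\zeta_{f_*D}$.

Let $\varphi_{D,n}:\Delta\to h_n(D)$ be the Riemann map sending $0$ to $h_n(x_D)$ and $1$ to $h_n(\zeta_D)$. In these coordinates, $f_n$ and $h=h_m\circ h_n^{-1}$ induce circle maps fixing $1$. Lift them by $z\mapsto e^{2\pi iz}$ to increasing homeomorphisms $b_{D,n}$ and $\sigma_D$ of $\mathbb R$ fixing $0$. They satisfy $b_{D,n}(x+1)=b_{D,n}(x)+\delta(D)$, $\sigma_D(x+1)=\sigma_D(x)+1$, and
$$\sigma_{f_*D}\circ b_{D,n}=b_{D,m}\circ\sigma_D.\tag{5.1}$$

**Step 1: the maps $b_{D,n}$ are almost linear.** Fix a covering $f:Y\to Y'$ between rims of $D$ and $f_*D$. Take them so thin that they avoid $x_D$ and $x_{f_*D}$, and that $\tilde f_n=f$ on $Y$ for all $n$. By Lemma 3.1, the continuum $\varphi_{D,n}^{-1}(h_n(D\setminus Y))$ shrinks to $0$.

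The covering $f_n:h_n(Y)\to h_n(Y')$ lifts to a conformal isomorphism of universal covers. By reflection, $b_{D,n}$ is therefore univalent on a strip $|\operatorname{Im}z|<y_n$, with $y_n\to\infty$. The Koebe–Bieberbach estimate gives
$$\sup_{\mathbb R}\,|b_{D,n}''/b_{D,n}'|\le4/y_n\to0.\tag{5.2}$$
By periodicity, $b_{D,n}'\to\delta(D)$ and $b_{D,n}(x)-\delta(D)x\to0$ uniformly on $\mathbb R$. By univalence, $b_{D,n}(z)\to\delta(D)z$ compactly on $\mathbb C$.

**Step 2: the maps $\sigma_D$ are almost symmetric.** Put $\eta_D=\sup|\sigma_D(x)-x|\le1$. By (5.1) and Step 1,
$$\eta_D\le\eta_{f_*D}/\delta(D)+o(1).$$
Going around each cycle and then back along its preimages gives $\eta_D=o(1)$ for all $D\in\mathscr E$.

Let $I,I'$ be adjacent intervals of equal length. Apply $b_{D,n},b_{f_*D,n},\dots$ until the image of $I\cup I'$ first has length at least $1$. Apply the corresponding maps with index $m$ to $\sigma_D(I\cup I')$. By (5.1), the two sequences of intervals correspond under the maps $\sigma$. So all the intervals before the last pair have length less than $1$.

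These lengths grow geometrically, by Step 1 and Lemma 4.5, so their sum is uniformly bounded. By (5.2), each of the two compositions changes the length ratio of the two parts by a factor $1+o(1)$. The final images of $I$ and $I'$ thus have length at least $1/3$, and the last map $\sigma$ changes each length by $o(1)$. Consequently
$$|\sigma_D(I)|/|\sigma_D(I')|=1+o(1),$$
uniformly in $I$ and $I'$.

**Step 3: extension to the sphere.** The Beurling–Ahlfors extension of $\sigma_D$ descends to a map of $\Delta$ fixing $0$. It yields a $(1+o(1))$-quasiconformal map $H_D:h_n(D)\to h_m(D)$ that agrees with $h$ on prime ends and at $h_n(x_D)$.

For an inessential direction $D$, take the first $k$ with $f_*^kD\in\mathscr E$. Put $H_D=f_m^{-k}\circ H_{f_*^kD}\circ f_n^k$, using the conformal branches given by Lemma 4.5. This map has the same dilatation bound, and it too agrees with $h$ on prime ends.

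Apply the gluing fact to the maps $h^{-1}\circ H_D$, where $D$ ranges over the directions at $a$. It shows that the $H_D$, together with $h$ on $h_n(a)$, form a quasiconformal homeomorphism. Since $h_n(a)$ has zero area, its dilatation is $1+o(1)$. ∎

### Julia vertices

Let $a\in\mathcal V_0$. By Proposition 5.1, $h_{a,m}=H_{n,m}\circ h_{a,n}$ on $a^+$, where $H_{n,m}$ is $(1+o(1))$-quasiconformal and fixes $0,1,\infty$. Such maps tend uniformly to the identity. Hence $h_{a,n}$ converges uniformly on $a^+$ to a map $h_a$. This map is *injective*, because for fixed large $n$ a subsequence of $H_{n,m}$ converges to a homeomorphism.

Put $z_D=h_a(x_D)$. These points are distinct and lie outside $h_a(a)$. In particular, a fixed neighborhood of $z_D$ lies in $h_{a,n}(D)$ for large $n$. By Lemma 3.1,
$$h_{a,n}\to z_D\quad\text{uniformly on compact subsets of }D.\tag{5.3}$$
We mark $z_D$ when $D$ is the direction of an edge. By $(**)$, the other points $z_D$ are exposed and correspond to the disks of $\mathscr F$ with boundary in $a$.

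**Proposition 5.2.** *The maps $g_n=M_{F(a),n}^{-1}\circ f_n\circ M_{a,n}$ converge compactly off $\Xi_a$ to a non-constant rational map $R_a$. For each essential direction $D$ at $a$,*
$$R_a(z_D)=z_{f_*D},\qquad\deg_{z_D}R_a=\delta(D).$$
*Every critical point of $R_a$ is one of the points $z_D$.*

*Proof.* Write $g_n=P_n/Q_n$ with normalized coefficients. Any subsequence has a further subsequence along which $(P_n,Q_n)\to(SP,SQ)$, with $P,Q$ coprime homogeneous forms. Then $g_n\to R=P/Q$ compactly away from the zeros of $S$.

On $a$ we have $g_n\circ h_{a,n}=h_{F(a),n}\circ f$. Hence
$$R\circ h_a=h_{F(a)}\circ f$$
on $a$ outside a finite set. As $h_a$ and $h_{F(a)}$ are injective, this identity determines $R$ and shows that it is non-constant. Call it $R_a$.

The Wronskians $P_n'Q_n-P_nQ_n'$, viewed as forms of degree $2d-2$, converge to $S^2(P'Q-PQ')\not\equiv0$. So every zero of $S$ and every critical point of $R_a$ is a limit of critical points of $g_n$. By (5.3), it is one of the $z_D$.

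If $z_D$ is exposed, then $D$ is a Fatou disk, and $g_n$ omits $0,1,\infty$ on $h_{a,n}(D)$. By Montel's theorem the convergence is uniform near $z_D$. This proves convergence off $\Xi_a$, for the whole sequence.

Finally, the maps $M_{a,n}^{-1}\circ\varphi_{D,n}$ omit $0,1,\infty$, send $0$ to points tending to $z_D$, and cover a fixed neighborhood of $z_D$. Along a subsequence they converge to a univalent map $\varphi_D$ with $\varphi_D(0)=z_D$. The same holds for $f_*D$. Step 1 above now gives
$$R_a(\varphi_D(w))=\varphi_{f_*D}(w^{\delta(D)}),$$
which proves the two formulas. ∎

### Cores

Let $p=C_U$ be a vertex. Each collar of $U$ has a conformal coordinate $w$ in which it is $\{s^{1/\delta}<|w|<1\}$ and $G_U=w^\delta$. Glue the disk $\{|w|>s^{1/\delta}\}\cup\{\infty\}$ to $U$ along this collar. Doing so for all collars gives a sphere $\hat{\mathbb C}_p$, on which $G_U$ extends to a rational function $\hat G$. Mark its poles, one for each leg. Use the coordinate on $\hat{\mathbb C}_p$ in which the three chosen points of $p$ are $0,1,\infty$.

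Suppose $f(U)$ is multiply connected, with core $p'$. In the collar coordinates $f$ is a monomial, so it extends to a rational map $R_p:\hat{\mathbb C}_p\to\hat{\mathbb C}_{p'}$ with $R_p^{-1}(\Xi_{p'})=\Xi_p$. Its local degrees at marked points are the degrees of $f$ on the collars. Its exposed critical points are the critical points of $f$ in $U$.

**Lemma 5.3.** *For distinct vertices $a,b$, we have $M_{a,n}^{-1}\circ M_{b,n}\to\xi_a(b)$ compactly away from $\xi_b(a)$.*

*Proof.* We first show that the set $h_{a,n}(b)$ shrinks to $\xi_a(b)$. For $a\in\mathcal V_0$ this is (5.3).

Let $a=C_U$, with $k$ and $D$ as in the definition of $G_U$. The radial map $\chi_n=se^n\psi_n$ is the identity on $\overline\Delta_s$. The function
$$\chi_n\circ G_U=se^n\,\phi_D^{-1}\circ\tilde f_n^k$$
is $\mu_n$-holomorphic where its absolute value is less than $\rho_n=ss_0e^n$. Let $\lambda_n:\{|\hat G|<\rho_n\}\to U$ be the embedding that is the identity on the core, is radial in each collar coordinate, and satisfies $\chi_n\circ G_U\circ\lambda_n=\hat G$.

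The maps $h_{a,n}\circ\lambda_n$ are conformal embeddings fixing $0,1,\infty$, and their domains exhaust $\hat{\mathbb C}_a\setminus\Xi_a$. Any limit is univalent on the punctured sphere and fixes three points, so they converge to the identity. The image of a small circle about $\xi_a(b)$ separates $h_{a,n}(b)$ from $0,1,\infty$. This proves the claim.

It follows that $N_n=M_{a,n}^{-1}\circ M_{b,n}$ sends $0,1,\infty$ toward $\xi_a(b)$. By symmetry, $N_n^{-1}$ sends them toward $\xi_b(a)$. So $N_n$ diverges in $\mathrm{PSL}_2(\mathbb C)$, and these are the only possible attracting and repelling points of a subsequence. ∎

## 6. Hyperbolicity and post-critical finiteness

*Proof of Theorem 1.1.* By Lemma 4.4 and Proposition 5.2, $(F,R)$ is a tree mapping scheme satisfying (i) and (ii). By Proposition 5.2 and Lemma 5.3, $f_n$ converges to it. Condition (vi) follows from (4.1).

Consider the gap of $U\in\mathscr U$. If $f(U)$ is a disk, then $f_*$ sends the direction of every leg to $f(U)$. The gap is then escaping, with $z_{\mathcal U}=z_{f(U)}$. Otherwise $f(U)\in\mathscr U$, and $f$ covers the collars of $f(U)$ by those of $U$, multiplying moduli by the degrees. Together with $R_p$ and Proposition 5.2, this gives the extension in (iii)(b). Since $U$ eventually maps to a disk, (iii) holds.

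By Proposition 5.2, the exposed critical points are exactly the points $z_D$ of the critical Fatou disks. For every disk $D\in\mathscr F$, the orbit of $z_D$ is the exposed orbit $z_{f^k(D)}$, $k\ge0$. It lands on a cycle containing a critical point. This proves (iv) and (v).

It remains to check irreducibility. A gap is critical exactly when its Fatou component contains a critical point. So $\mathcal Q$ is the set of Julia components meeting the boundaries of members of $\mathscr F$, and $\mathcal P=\mathcal Q\cup\partial\Omega$.

At a piece outside $\mathcal Q$, every essential direction contains the closure of a member of $\mathscr F$, and hence a member of $\mathcal Q$. A branching vertex outside $\mathcal Q$ is therefore a branch point of the hull of $\mathcal Q$. The core of a member of $\mathscr F$ also lies in the hull, since its neighbors belong to $\mathcal Q$. Every remaining vertex lies in $\mathcal Q$ or is the end of a leg. This gives (1).

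The same observation shows that each member of $\mathcal V_0\setminus\mathcal P$ is a branch point. By Lemma 4.3 we have $\mathcal V_0\subset\mathcal J$, whereas no center of a gap lies in $\mathcal J$. This gives (2).

Finally, a multiply connected, non-critical member of $\mathscr F$ is the image of another multiply connected member, so its gap is not primitive. A primitive non-critical gap therefore has a branching core, which gives (3). ∎
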